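\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\def\step#1#2{\smallskip\emph{Step~#1}~[#2\,].}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\covgon}{cov.gon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
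\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Covering gonality of symmetric products and theta divisors]{On the covering gonality of symmetric products of curves and theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth complex projective curve of genus $g$. Bastianelli conjectured that the covering gonality of the symmetric product $C^{(k)}$ equals the gonality of $C$. In the range $k\leq g-1$ the strongest case is that of the theta divisor, $k=g-1$. We prove that the two invariants are polynomially equivalent for every curve and every $k\leq g-1$, with constants independent of $k$ and $g$. We prove that they are equal for all $k\leq g-1$ when $g$ is large with respect to the gonality, provided that the gonality is prime or a gonal map is simply branched. The main step shows that if some translates of the theta divisor fail to be transverse along a locus of small codimension, then two of them differ by a point of a small difference variety of $C$. We also show that every smooth divisor on a simple abelian variety of dimension $g$ has covering gonality greater than $g/3$.
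\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 2$, and let $\gon(C)$ be its \emph{gonality}, the least degree of a non-constant map to $\PP^1$. For an irreducible projective variety $X$, the \emph{covering gonality} $\covgon(X)$ is the least $d$ such that a general point of $X$ lies on an irreducible curve whose normalization has gonality $d$. This birational invariant appears in \cite{B} under the name of degree of gonality. It is now one of the standard measures of irrationality (see \cite{BDELU,ChM}, and \cite{IMZ} for recent work on symmetric squares).

We study it on the symmetric products $C^{(k)}$. The divisors $p+C^{(k)}$ cover $C^{(k+1)}$, and $C^{(g-1)}$ is birational to the theta divisor $\Theta$ of the Jacobian $J(C)$. Hence
\begin{equation}\label{eq:chain}
\gon(C)\geq \covgon(C^{(2)})\geq\dots\geq\covgon(C^{(g-1)})=\covgon(\Theta).
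\end{equation}
Bastianelli proved that the first inequality is an equality for $g\geq 3$, and conjectured the same for the higher symmetric products \cite[Theorem 1.6 and Remark 5.1]{B}. Bastianelli and Picoco restated the conjecture for $k\leq g-1$ and proved it for $k=3,4$, leaving two cases of low genus undecided \cite{BP1}; see also \cite{BP2}. No such statement can hold for $k=g$. For instance, the Fermat curve of degree $3n$ has gonality $3n-1$, while its Jacobian is covered by elliptic curves.

The method of these papers is to associate a divisor of degree $kd$ on $C$ with a fiber of a $d$-gonal moving curve, and to show that this divisor is too special to exist. For $k=g-1$ and $d\geq 3$ its degree exceeds $2g-2$, so it is never special. We know of no earlier lower bound on $\covgon(\Theta)$ that holds for all curves and tends to infinity with $\gon(C)$. Our first result provides one.

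\begin{theorem}\label{thm:poly}
Let $C$ be any smooth complex projective curve of genus $g\geq 2$. Then for every $1\leq k\leq g-1$,
\[
\tfrac13\,\gon(C)^{1/16}\;\leq\;\covgon(C^{(k)})\;\leq\;\gon(C).
\]
\end{theorem}

Thus the Jacobians whose theta divisors are covered by curves of bounded gonality are exactly the Jacobians of curves of bounded gonality. When the genus is large we obtain the conjecture itself, for all $k$ at once, under a condition on a gonal map.

\begin{theorem}\label{thm:exact}
Let $C$ be a smooth complex projective curve of gonality $e$ and genus $g\geq (2e)^{3e}$, and let $f\colon C\to\PP^1$ have degree $e$. Assume that one of the following holds:
\begin{itemize}
\item[(a)] $e$ is prime;
\item[(b)] every non-trivial local monodromy of $f$ is a transposition;
\item[(c)] $e\geq 5$ and the monodromy group of $f$ contains the alternating group.
\end{itemize}
Then $\covgon(C^{(k)})=\gon(C)$ for every $1\leq k\leq g-1$.
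\end{theorem}

No assumption of generality is made on $C$. On the other hand, we do not prove the conjecture in full, and we have not tried to optimize the exponent $1/16$ or the bound on the genus.

\smallskip
Both theorems rest on a result about intersections of translates of $\Theta$. Let $D$ be an irreducible divisor on an abelian variety $X$, and let $a_1,\dots,a_m\in X$. We set
\[
T(a_1,\dots,a_m):=\left\{x\in X\,\left|\,\begin{array}{l} D \text{ is smooth at } x+a_1,\dots,x+a_m\in D, \text{ and its}\\ \text{conormal lines there are linearly dependent}\end{array}\right.\right\}.
\]
This is where the divisors $D-a_j$ are smooth but \emph{tangentially degenerate}, in the terminology of Ciliberto and van der Geer \cite{CvdG}. For the theta divisor of a Jacobian, the locus can have small codimension when the $a_j$'s differ by points of a \emph{difference variety} $W_\delta-W_\delta$ with $\delta$ small (see Example \ref{ex:degenerate}). Here $W_\delta\subset\Pic^\delta(C)$ is the locus of effective classes. We prove a converse.

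\begin{theorem}\label{thm:translates}
Let $a_1,\dots,a_m\in J(C)$ be distinct, with $m\geq 2$. Suppose that the locus $T(a_1,\dots,a_m)$ attached to $\Theta$ has codimension at most $r$ in $\Pic^{g-1}(C)$. Then $a_i-a_j\in W_\delta-W_\delta$ for some $i\neq j$, where one can take
\begin{itemize}
\item[(i)] $\delta=22\,m^4(r+1)^2$, if $\gon(C)\geq 10^5\,m^{10}(r+1)^6$;
\item[(ii)] $\delta=(4\gon(C))^{m-1}\,r$, in any case.
\end{itemize}
In particular, $\delta$ can be bounded in terms of $m$ and $r$ alone.
\end{theorem}

The passage from moving curves to tangential degeneracy works on any abelian variety. It shows that a divisor covered by curves of low gonality must be very singular.

\begin{theorem}\label{thm:divisor}
Let $D$ be an irreducible divisor on a simple abelian variety of dimension $g\geq 2$, and let $\sigma=\dim\Sing D$, with $\sigma=-1$ if $D$ is smooth. Then
\[
\covgon(D)\geq 1+\frac{g-\sigma}{3}.
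\]
\end{theorem}

Equality holds for the theta divisors of simple hyperelliptic Jacobians. For smooth divisors the linear order of growth is optimal (Remark \ref{rem:sharp}). The statement is close in spirit to the work of Beauville and Debarre \cite{BD}, who deduce singularities of a theta divisor from the reducibility of its intersection with a translate. We also recall Schreieder's theorem \cite{S}, which classifies the theta divisors covered by the translates of a single curve.

\smallskip
As in \cite{B}, the proofs start from Mumford's trace of holomorphic forms \cite{Mu}. We use forms of all degrees, as Voisin does in her work on abelian varieties \cite{V}. The resulting identities amount to one linear relation among $d$ points of a Grassmannian. A variant of a theorem of Bastianelli and Picoco then shows that part of a fiber of the $d$-gonal map can be translated inside $\Theta$ along a locus of codimension at most $2d-2$, remaining tangentially degenerate. For $d=2$ this is akin to Pirola's rigidity of hyperelliptic curves \cite{P}.

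Such a locus is large enough to meet very special Brill--Noether loci, and we prove Theorem \ref{thm:translates} by examining it there. The outcome is a correspondence of bounded degree between $C$ and the moving curve. This gives Theorem \ref{thm:poly}, and a monodromy argument gives Theorem \ref{thm:exact}.

\smallskip
The paper is organized as follows. Section \ref{sec:prel} collects facts from Brill--Noether theory, and Section \ref{sec:linear} contains the linear algebra. In Section \ref{sec:moving} we study moving curves on divisors and prove Theorem \ref{thm:divisor}. Section \ref{sec:translates} is devoted to Theorem \ref{thm:translates}, and Section \ref{sec:covgon} to Theorems \ref{thm:poly} and \ref{thm:exact}.

\begin{notation}
We work over $\CC$. Line bundles on $C$ are written additively, $K$ is the canonical bundle, and $\Pic^n=\Pic^n(C)$. We identify $\Theta$ with $W_{g-1}\subset\Pic^{g-1}$. A property holds at a \emph{general} point of an irreducible variety if it holds on a non-empty Zariski open subset. The codimension of a constructible set is the least codimension of a component of its closure, and the empty set has infinite codimension.
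\end{notation}

\section{Preliminaries}\label{sec:prel}

\subsection{Brill--Noether loci}

For a line bundle $L$ on $C$, let
\[
\mu_L\colon H^0(L)\otimes H^0(K-L)\longrightarrow H^0(K)
\]
be the Petri map. The following facts hold on every smooth curve.

\begin{itemize}
\item[(BN1)] Let $n\leq g-1$, $s\geq 1$ and $\kappa=s(s+g-1-n)$. If $Y\subset \Pic^n$ is closed and irreducible of dimension at least $\kappa$, then $\{L\in Y\mid h^0(L)\geq s\}$ is non-empty, and its components have codimension at most $\kappa$ in $Y$ (\cite{FL}, \cite[Chapter VII]{ACGH}). If $Y=\Pic^n$, then $h^0(L)=s$ at a general point of each component \cite[Lemma IV.3.5]{ACGH}.
\item[(BN2)] If $L$ is a general point of an irreducible subvariety $Y\subset\Pic^n$, then the image of $\mu_L$ annihilates $T_LY$ \cite[Proposition IV.4.2]{ACGH}. In particular $\rk\mu_L\leq\codim Y$.
\item[(BN3)] If $h^0(L)\geq 2$ and $h^1(L)\geq 2$, then $\gon(C)\leq \deg L-2h^0(L)+5$. This is the inequality $\gon(C)\leq\mathrm{Cliff}(C)+3$ of Coppens and Martens \cite{CM}.
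\end{itemize}

We also use that $g\geq 2\gon(C)-3$, and that $h^0(L-ip)=\max\{h^0(L)-i,0\}$ for $i=1,2$ and a general point $p\in C$.

\subsection{Pencils in large families of line bundles}

The next lemma follows from the argument behind the theorems of Martens and Mumford \cite[Section IV.5]{ACGH}.

\begin{lemma}\label{lem:pencils}
Let $c\geq 1$ and let $\cA\subset\Pic^{g-1-c}$ be closed and irreducible of codimension at most $\kappa$. Assume $\gon(C)\geq 2(\kappa+c)$. Then for general $A\in\cA$, every effective divisor $G$ with $h^0(K-A-G)\geq 2$ has degree less than $\kappa+2c$.
\end{lemma}

\begin{proof}
Suppose not. After enlarging $G$, we may assume that $N=K-A-G$ is base-point-free with $h^0(N)=2$. The degree of $G$ takes the same value $\delta\geq\kappa+2c$ for a dense set of points $A$. So these bundles $N$ include a general point of an irreducible subvariety of $\Pic^{g-1+c-\delta}$ of codimension at most $\kappa+\delta$.

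By Riemann--Roch, $h^0(K-N)=\delta-c+2$. The base-point-free pencil trick and (BN2) give
\[
2(\delta-c+2)-h^0(K-2N)=\rk\mu_N\leq\kappa+\delta .
\]
Hence $h^0(K-2N)\geq \delta-2c-\kappa+4\geq 2$. Moreover $h^1(K-2N)=h^0(2N)\geq 2$ and $\deg(K-2N)=2(\delta-c)$. Applying (BN3) to $K-2N$, we get $\gon(C)\leq 2(\kappa+c)-3$, a contradiction.
\end{proof}

\subsection{Covering families}\label{sub:covering}

Let $D$ be an irreducible projective variety of dimension $n$ with $\covgon(D)=d$. By \cite[Example 4.7]{B} or \cite[Remark 1.5]{BDELU}, there are
\begin{itemize}
\item a smooth variety $B$ of dimension $n-1$ and a smooth projective family of irreducible curves $\mathcal{F}\to B$;
\item a finite morphism $\pi\colon\mathcal{F}\to B\times\PP^1$ over $B$, of degree $d$;
\item a dominant morphism $\nu\colon\mathcal{F}\to D$ that maps each fiber $\mathcal{F}_b$ birationally onto its image.
\end{itemize}
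We denote by $z$ an affine coordinate on $\PP^1$. Over a small polydisc $U$ around a general point of $B\times\PP^1$, the map $\nu\circ\pi^{-1}$ has $d$ branches
\[
f_1,\dots,f_d\colon U\longrightarrow D .
\]
They are open embeddings into the smooth locus of $D$, and the points $f_1(y),\dots,f_d(y)$ are distinct for each $y\in U$. We shall shrink $U$ freely.

\section{Linear relations among decomposable vectors}\label{sec:linear}

Linear subspaces whose Pl\"ucker vectors are dependent are in special position in the sense of \cite[Section 3]{B}. The first inequality below is a variant of \cite[Theorem 2.5]{BP1}, and we use the same idea of projecting from a general point of one of the subspaces. What we need is the dual inequality.

\begin{lemma}\label{lem:plucker}
Let $\xi_1,\dots,\xi_m\in\bigwedge^nW$ be non-zero decomposable vectors, corresponding to subspaces $\Lambda_1,\dots,\Lambda_m$ of a vector space $W$. Suppose that $\xi_1+\dots+\xi_m=0$ and that no proper non-empty subsum vanishes. Then
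\[
\dim(\Lambda_1+\dots+\Lambda_m)\leq n+m-2,\qquad \dim(\Lambda_1\cap\dots\cap\Lambda_m)\geq n-m+2 .
\]
\end{lemma}

\begin{proof}
The second inequality is the first one applied to the annihilators of the $\Lambda_j$'s. We prove the first by induction on $m$, the case $m=2$ being clear. If $m>2$ and $\Lambda_i=\Lambda_j$ for some $i\neq j$, we replace $\xi_i$ and $\xi_j$ by their sum and use induction. So assume that the $\Lambda_j$'s are distinct.

Let $x\in\Lambda_1$ lie in no other $\Lambda_j$. The images of $\xi_2,\dots,\xi_m$ in $\bigwedge^n(W/\CC x)$ are non-zero and have sum zero. Partition $\{2,\dots,m\}$ into sets $I_1,\dots,I_l$ indexing minimal vanishing subsums of these images. One partition occurs for a Zariski dense set of $x\in\Lambda_1$, and we fix it.

Put $S_i=\sum_{j\in I_i}\Lambda_j$. The vector $\sum_{j\in I_i}\xi_j\in\bigwedge^nS_i$ is non-zero but vanishes modulo $x$, so $x\in S_i$. By density, $\Lambda_1\subset S_i$. By induction, $\dim S_i/\CC x\leq n+|I_i|-2$, so $\dim S_i/\Lambda_1\leq |I_i|-1$. Summing over $i$, the span of all the $\Lambda_j$'s has dimension at most $n+m-1-l\leq n+m-2$.
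\end{proof}

\section{Moving curves on divisors of abelian varieties}\label{sec:moving}

Let $X$ be an abelian variety of dimension $g\geq 2$. Let $D\subset X$ be an irreducible divisor which is not invariant under any non-zero translation, and put $d=\covgon(D)$. We keep the notation of Section \ref{sub:covering}, with $n=g-1$.

\begin{proposition}\label{prop:moving}
After shrinking $U$ and renumbering the branches, the following hold.
\begin{itemize}
\item[(i)] There is an integer $2\leq m\leq d$ such that for every $y\in U$, setting $a_j=f_j(y)-f_1(y)$, the locus $T(a_1,\dots,a_m)$ has codimension at most $2m-2$ in $X$.
\item[(ii)] For $i\neq j$, the map $f_i-f_j$ is not independent of $z$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $V=T_0X$. For $y=(b,z)\in U$, let $\varphi_j\colon T_yU\to V$ be the differential of $f_j$. Write $v=\partial/\partial z$, and let $u_1,\dots,u_{n-1}$ be the coordinate basis of $T_bB$.

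For $\alpha\in\bigwedge^{p+1}V^*$, the sum $\sum_jf_j^*\alpha$ is the restriction to $U$ of the trace of $\nu^*\alpha$ under $\pi$. This trace is a holomorphic form on $B\times\PP^1$, so its contraction with $v$ is zero. Therefore
\begin{equation}\label{eq:trace}
\sum_{j=1}^d\varphi_j(v)\wedge\varphi_j(u_{i_1})\wedge\dots\wedge\varphi_j(u_{i_p})=0
\end{equation}
for all $p\geq 0$ and all $i_1,\dots,i_p$. In $\bigwedge^n(T_bB\oplus V)$ consider the non-zero vectors
\[
\xi_j=\varphi_j(v)\wedge\big(u_1+\varphi_j(u_1)\big)\wedge\dots\wedge\big(u_{n-1}+\varphi_j(u_{n-1})\big).
\]
They correspond to the subspaces $\Lambda_j=\{(u,\varphi_j(u+\tau v))\mid u\in T_bB,\ \tau\in\CC\}$. Expanding the products, the identities \eqref{eq:trace} say that $\xi_1+\dots+\xi_d=0$.

Shrink $U$ so that each subsum vanishes either everywhere or nowhere, and renumber so that $\xi_1+\dots+\xi_m$ is a minimal vanishing subsum. Projecting to $\bigwedge^nV$, we see that the conormal lines of $D$ at $f_1(y),\dots,f_m(y)$ are linearly dependent for every $y\in U$.

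By Lemma \ref{lem:plucker}, $\Lambda=\Lambda_1\cap\dots\cap\Lambda_m$ has dimension at least $n-m+2$. There are linear functions $\tau_1,\dots,\tau_m$ on $\Lambda$ such that each $(u,w)\in\Lambda$ satisfies $w=\varphi_j(u+\tau_jv)$ for all $j\leq m$. They agree on a subspace of codimension at most $m-1$. The map $(u,w)\mapsto u+\tau_1v$ embeds this subspace in the kernel of the differential of
\[
(f_2-f_1,\dots,f_m-f_1)\colon U\longrightarrow X^{m-1}.
\]
Shrinking $U$, we may assume that this map has constant rank. Its fiber through $y$ then has dimension at least $n-2m+3=g-(2m-2)$, and $f_1$ embeds that fiber in $T(a_1,\dots,a_m)$.

(ii) Suppose that $f_i-f_j=a(b)$ depends only on $b$. Translation by $a(b)$ carries an analytic arc of the irreducible curve $\nu(\mathcal{F}_b)$ into the same curve, and preserves $z$ on it. So it preserves the curve and the degree $d$ rational function $z$ on it. Hence $a(b)$ has order at most $d$, and is therefore a constant $a\neq 0$. Since $f_j(U)$ is Zariski dense in $D$, we get $D+a=D$, a contradiction.
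\end{proof}

\subsection*{Proof of Theorem \ref{thm:divisor}}
Let $X$ be the ambient abelian variety. As $X$ is simple, $D$ is ample and has finite stabilizer. Dividing by the stabilizer preserves $\sigma$ and does not increase the covering gonality, so we may assume that the stabilizer is trivial. Suppose for a contradiction that $\sigma\leq g+2-3d$. Fix $y\in U$, let $a_1,\dots,a_m$ be as in Proposition \ref{prop:moving}, and put $D_j=D-a_j$.

For a non-empty subset $S\subset\{1,\dots,m\}$, the differentials of local equations give a map of vector bundles
\[
\psi_S\colon\bigoplus_{j\in S}\cO(-D_j)\longrightarrow\Omega^1_X
\]
on $D_1\cap\dots\cap D_m$. Let $Z_S$ be the closed set where $\psi_S$ is not injective. For $S=\{1,\dots,m\}$ we have $\dim Z_S\geq g+2-2m\geq\sigma+m$. Choose $S$ minimal with $\dim Z_S\geq\sigma+|S|$. Since $Z_{\{j\}}\subset\Sing D_j$, we have $|S|\geq2$.

Now $\dim Z_S\geq 1$, and each $Z_{S\setminus\{j\}}$ has dimension at most $\dim Z_S-2$. So $Z_S$ contains a complete irreducible curve $Y$ disjoint from all the $Z_{S\setminus\{j\}}$. On $Y$ the kernel of $\psi_S$ is a line bundle which projects isomorphically onto each summand. Thus $\cO(D_i-D_j)$ is trivial on $Y$ for $i,j\in S$. The curve $Y$ generates $X$, so only finitely many elements of $\Pic^0(X)$ are trivial on it. As $D$ is ample, $a_i-a_j$ is a torsion point.

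We have shown that for each $y\in U$, some difference $f_i(y)-f_j(y)$ with $i\neq j$ is torsion. By Baire's theorem one of the maps $f_i-f_j$ is constant. This contradicts Proposition \ref{prop:moving}(ii). \qed

\begin{remark}\label{rem:sharp}
Let $C$ be hyperelliptic and let $D\in|2\Theta|$ be smooth. Through a general point of $D$ there passes a translate of the surface $W_2$ which is smooth and transverse to $D$ there. The pullback of $D$ to $C\times C$ has degree $2g$ over each factor, so its components have gonality at most $4g$. If $J(C)$ is simple, we conclude that $(g+4)/3\leq\covgon(D)\leq 4g$.
\end{remark}

\section{Degenerate intersections of translates of the theta divisor}\label{sec:translates}

The theta divisor of a Jacobian has $\sigma\geq g-4$, so Theorem \ref{thm:divisor} says little about it. In this section we use the geometry of $C$ instead.

A point $L\in\Theta$ is smooth when $h^0(L)=1$. The conormal line there is spanned by $st\in H^0(K)$, where $s$ spans $H^0(L)$ and $t$ spans $H^0(K-L)$.

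\begin{example}\label{ex:degenerate}
The canonical divisors containing a general $E\in C^{(g-2)}$ form a pencil. So if $a_j=p_j-p_1$ for general points $p_1,p_2,p_3\in C$, then $T(a_1,a_2,a_3)$ contains an open subset of $p_1+W_{g-2}$. This is the degeneracy produced by the translates of $C$ lying on $\Theta$.

Next, let $C$ be non-hyperelliptic and let $2\delta\leq g-1$. Split a general canonical divisor as $E+G+G'+E'$, with $\deg G=\deg G'=\delta$ and $\deg E=\deg E'$. Then $\Theta$ has the same conormal line at $E+G$ and at $E+G'$. Fixing $G$ and $G'$, we find that $T(0,G'-G)$ has codimension at most $2\delta+1$.
\end{example}

We shall work with the following closed condition, which makes sense in every degree and allows repetitions among the $a_j$'s.

\begin{definition}
Let $a_1,\dots,a_m\in\Pic^0$ be not necessarily distinct. A \emph{relation} at $L\in\Pic^n$ consists of sections $s_j\in H^0(L+a_j)$ and $t_j\in H^0(K-L-a_j)$ such that
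\[
s_1t_1+\dots+s_mt_m=0\quad\text{in }H^0(K),
\]
and such that $\sum_{j:\,a_j=a}s_j\otimes t_j\neq 0$ for some $a\in\Pic^0$. We denote by $R^n(a_1,\dots,a_m)$ the set of $L\in\Pic^n$ admitting a relation.
\end{definition}

If the $a_j$'s are distinct, then $T(a_1,\dots,a_m)\subset R^{g-1}(a_1,\dots,a_m)$. If they are all zero, a relation is a non-zero tensor of rank at most $m$ in $\ker\mu_L$.

The set $R^n(a_1,\dots,a_m)$ is closed. Indeed, fix an effective divisor $F$ of large degree. Then $H^0(L+a)$ and $H^0(K-L-a)$ are the kernels of the restrictions to $F$ of $H^0(L+a+F)$ and $H^0(K-L-a+F)$, and the latter spaces form vector bundles over $\Pic^n$. So the tuples of tensors given by relations, together with zero, form a closed cone in a vector bundle. The projectivization of this cone is proper over $\Pic^n$.

\subsection{Two lemmas}

We shall examine relations at points $A+E$, where $A$ has many sections and $E$ is an almost general effective divisor. For $E=(p_1,\dots,p_c)\in C^c$ and $I\subset\{1,\dots,c\}$ we write $E_I=\sum_{i\in I}p_i$, and we also write $E$ for the divisor $\sum_i p_i$. The first lemma says that nearly all of $E$ lies in the base locus of $A+E$.

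\begin{lemma}\label{lem:poles}
Let $\cE\subset C^c$ be closed and irreducible of codimension at most $r$, and let $A$ be a line bundle with $h^0(K-A)>c+r$. Then there is a subset $I$ with $|I|\leq 3r$ such that $h^0(A+E)=h^0(A+E_I)$ for general $E\in\cE$.
\end{lemma}

\begin{proof}
Let $I$ be minimal such that the equality holds for general $E$. Put $q=|I|$ and $M=h^0(K-A)$. We may assume $q>r$. The closure $\cE'$ of the image of $\cE$ in $C^I$ has codimension at most $r$. Let $P=E_I$ be a general point of $\cE'$. By minimality of $I$, some $s\in H^0(A+P)$ vanishes at no point of $P$.

Apply (BN2) to the image of $\cE'$ under $P\mapsto A+P$. It shows that for each $t\in H^0(K-A-P)$, the cotangent vector $\big((st)(p_i)\big)_{i\in I}$ lies in the conormal space of $\cE'$ at $P$. So the sections $t$ vanishing at all the $p_i$, $i\in I$, form a subspace of codimension at most $r$.

Some $q-r$ of the coordinates map $\cE'$ onto $C^{q-r}$. Their sum $P_1\leq P$ is a general effective divisor of degree $q-r$. Hence
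\[
\max\{M-2(q-r),0\}=h^0(K-A-2P_1)\geq h^0(K-A-P-P_1)\geq M-q-r .
\]
The right-hand side is positive, so $2(q-r)\leq q+r$, that is $q\leq 3r$.
\end{proof}

\begin{lemma}\label{lem:subbundle}
Let $n\geq m$, and let $\cG$ be a vector bundle on $C$ of rank less than $m$. Suppose that $H^0(\cG(-P))\neq 0$ for a general effective divisor $P$ of degree $n$. Then $\cG$ has a subbundle $\cG'$ of some rank $\rho\geq 1$ with $h^0(\cG')\geq\rho(n-m)$.
\end{lemma}

\begin{proof}
For an effective divisor $P$, let $\cG_P\subset\cG$ be the subbundle generically generated by $H^0(\cG(-P))$. Let $\rho_l$ be its rank for general $P$ of degree $l$. Then $m>\rho_0\geq\dots\geq\rho_n\geq 1$, so $\rho_l=\rho_{l+1}=:\rho$ for some $n-m\leq l<n$.

For general points $p_1,\dots,p_{l+1}$, the subbundles attached to $p_1+\dots+p_l$ and to $p_2+\dots+p_{l+1}$ both contain the one attached to $p_1+\dots+p_{l+1}$. All three have rank $\rho$, so they coincide. Replacing the points one at a time, we see that $\cG'=\cG_P$ is the same for all general $P$ of degree $l$.

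Thus $\cG'(-p_1-\dots-p_i)$ is generically generated by its sections for every $i\leq l$. So each of $p_1,\dots,p_l$ imposes $\rho$ new conditions on $H^0(\cG')$, and $h^0(\cG')\geq\rho l$.
\end{proof}

\subsection{Curves of large gonality}

The following proposition is the core of the paper.

\begin{proposition}\label{prop:core}
Let $m\geq 2$, $h>r\geq 1$, $b\geq 0$ and $c=8m^2h$. Let $a_1,\dots,a_m\in\Pic^0$ be such that $R^{g-1-b}(a_1,\dots,a_m)$ has codimension at most $r$. Let $\cA\subset\Pic^{g-1-b-c}$ be closed and irreducible of codimension at most $\kappa$, and suppose that a general $A\in\cA$ satisfies
\[
r<h^0(A+a_j)\leq h-b\qquad\text{for }j=1,\dots,m .
\]
Put $\delta=2(\kappa+b+c)$ and assume $\gon(C)\geq\delta$. Then there are $i,j$ with $a_i\neq a_j$ and $a_i-a_j\in W_\delta-W_\delta$.
\end{proposition}

\begin{proof}
Fix a general $A\in\cA$ and put $A_j=A+a_j$. By Riemann--Roch,
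\begin{equation}\label{eq:h1}
c+r<h^0(K-A_j)\leq c+h .
\end{equation}
We regard sections of $A_j+E$ as rational sections of $A_j$, and sections of $K-A_j-E$ as sections of $K-A_j$ vanishing on $E$.

\step{1}{Specialization}
Let $Z$ be a component of $R^{g-1-b}(a_1,\dots,a_m)$ of codimension at most $r$. We have $r\leq c\leq g-1$, the second inequality because $A_1$ is effective. So $Z$ meets $A+W_c$ by (BN1). Let $\cE\subset C^c$ be a component of the preimage of $Z$ under $E\mapsto A+E$. As the Picard variety is smooth, $\cE$ has codimension at most $r$.

Apply Lemma \ref{lem:poles} to each $A_j$. This gives sets $I_j$ involving at most $3mr$ coordinates in all. Give these coordinates the values they have at a general point of $\cE$. We obtain an irreducible locally closed subset $\cE_1\subset\cE$, of dimension at least $c-r-3mr$, on which the spaces
\[
V_j=H^0(A_j+E)=H^0(A_j+E_{I_j})
\]
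do not depend on $E$. Moreover $\dim V_j\leq h+3r$.

\step{2}{Fixing the sections $s_j$}
For $E\in\cE_1$, take a relation at $A+E$ and write each of its tensors with the least possible number of summands. We get a non-empty set $S\subset\{1,\dots,m\}$ and sections $s_j\in V_j$, $j\in S$, such that
\begin{itemize}
\item[$(\alpha)$] for each $a\in\Pic^0$, the $s_j$'s with $a_j=a$ are linearly independent;
\item[$(\beta)$] $\sum_{j\in S}s_jt_j=0$ for some non-zero $(t_j)\in\bigoplus_{j\in S}H^0(K-A_j-E)$.
\end{itemize}
For each $S$ these conditions define a constructible subset of $\cE_1\times\prod_{j\in S}V_j$, and for some $S$ this subset dominates $\cE_1$. Consider its projection to $\prod_{j\in S}V_j$, a space of dimension at most $m(h+3r)$. We find a \emph{fixed} tuple $(s_j)$ satisfying $(\alpha)$ for which $(\beta)$ holds on a set $\cE_2\subset\cE_1$ of dimension at least
\[
n:=c-r-m(h+6r).
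\]
Since $r\leq h-1$ and $m\geq2$, we have
\begin{equation}\label{eq:loss}
c+h-(n-m)=r+mh+6mr+m+h\leq 8mh .
\end{equation}
In particular $n\geq m$.

\step{3}{A common pencil}
Let $\cG\subset\bigoplus_{j\in S}(K-A_j)$ be the subbundle of corank one defined by $\sum s_jt_j=0$. Some $n$ of the coordinates map $\cE_2$ dominantly to $C^n$. So $(\beta)$ gives $H^0(\cG(-P))\neq 0$ for a general effective divisor $P$ of degree $n$. Let $\cG'$ be the subbundle of Lemma \ref{lem:subbundle}, of rank $\rho\leq m-1$.

Choose $\rho-1$ of the summands $K-A_j$ such that the projection of $\cG'$ to their sum is generically surjective. Its kernel is a line bundle $N$. By \eqref{eq:h1} and \eqref{eq:loss},
\[
h^0(N)\geq\rho(n-m)-(\rho-1)(c+h)\geq c+h-8m(m-1)h\geq 2 .
\]

\step{4}{Conclusion}
The inclusion $N\subset\cG$ is given by sections $\phi_j\in H^0(K-A_j-N)$, not all zero, with $\sum s_j\phi_j=0$. If $\phi_j\neq0$, let $G_j$ be its divisor. Apply Lemma \ref{lem:pencils} to $\cA+a_j$, with $b+c$ in place of $c$. Since $A$ is general, it gives
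\[
\deg G_j<\kappa+2(b+c)\leq\delta\leq\gon(C).
\]
So $h^0(G_j)=1$, and the $\phi_j$'s belonging to the same value of $a_j$ are proportional. By $(\alpha)$, the non-zero $\phi_j$'s cannot all belong to a single value. Hence there are $i,j$ with $a_i\neq a_j$ and $\phi_i,\phi_j\neq 0$. Then $a_i-a_j$ is the class of $G_j-G_i$.
\end{proof}

To use the proposition we need an upper bound on $h^0(A+a_j)$. We obtain it from the proposition itself, applied with all the $a_j$'s equal to zero.

\begin{lemma}\label{lem:petri}
Let $m\geq 2$, $r\geq1$ and $b\geq 0$, and assume $\gon(C)\geq 100\,m^2r^2$. Then the set of $L\in\Pic^{g-1-b}$ such that $\ker\mu_L$ contains a non-zero tensor of rank at most $m$ has codimension greater than $r$.
\end{lemma}

\begin{proof}
The set is $R^{g-1-b}(0,\dots,0)$. Suppose it has codimension at most $r$. It is contained in $W_{g-1-b}$, so $b<r$. Put $s=r+1$, $h=2r$, $c=16m^2r$ and $\kappa=s(s+b+c)$. Then
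\[
s\leq h-b,\qquad \kappa\leq 33m^2r^2,\qquad b+c\leq 17m^2r .
\]
Hence $\gon(C)\geq 2(\kappa+b+c)$, and in particular $g\geq\kappa$. By (BN1) there is a closed irreducible $\cA\subset\Pic^{g-1-b-c}$ of codimension at most $\kappa$ whose general point has $h^0=s$. Proposition \ref{prop:core} now says that two of the $a_j$'s are distinct, which is absurd.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:translates}(i)}
Put $s=r+1$, $h=ms$, $c=8m^3s$ and $\kappa=ms(s+c)$, so that $\kappa\leq 9m^4s^2$. Then
\[
2(\kappa+c)\leq 22m^4s^2\leq\gon(C),\qquad 100(ms+1)^2\kappa^2\leq 10^5m^{10}s^6\leq\gon(C).
\]
In particular $g\geq\kappa$. Applying (BN1) $m$ times, we get a closed irreducible $\cA\subset\Pic^{g-1-c}$ of codimension at most $\kappa$ such that $h^0(A+a_j)\geq s$ for all $A\in\cA$ and all $j$.

We claim that $h^0(A+a_j)\leq ms$ for general $A\in\cA$. Otherwise choose a subspace $V\subset H^0(A+a_j)$ of dimension $ms+1$. The space $V\otimes H^0(K-A-a_j)$ has dimension at least $(ms+1)(s+c)>\kappa$, whereas $\rk\mu_{A+a_j}\leq\kappa$ by (BN2). So at a general point of $\cA+a_j$, the kernel of the Petri map contains a non-zero tensor of rank at most $ms+1$. This contradicts Lemma \ref{lem:petri}, applied with $(ms+1,\kappa,c)$ in place of $(m,r,b)$.

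The assertion now follows from Proposition \ref{prop:core} with $b=0$. \qed

\subsection{Curves of small gonality}

When the gonality is small, Lemma \ref{lem:pencils} is not available. However, the multiples of a gonal pencil give line bundles of bounded degree with many sections. We specialize to these, and use ampleness as in the proof of Theorem \ref{thm:divisor}.

\subsection*{Proof of Theorem \ref{thm:translates}(ii)}
Let $e=\gon(C)$, let $M$ be the line bundle of a $g^1_e$, and let $\delta=(4e)^{m-1}r$. We may assume $g>\delta$, since otherwise $W_\delta-W_\delta=\Pic^0$.

\step{1}{A minimal relation}
For $S\subset\{1,\dots,m\}$ put $R_S=R^{g-1}(a_j: j\in S)$. Choose $S$ minimal such that
\[
\codim R_S\leq\rho:=(4e)^{m-|S|}r .
\]
As $R_S$ is empty for $|S|\leq1$, we have $|S|\geq2$, and so $4e\rho\leq\delta<g$. By minimality, the closed set $R'=\bigcup_{S'\subsetneq S}R_{S'}$ has codimension greater than $4e\rho$. After renumbering and translating, we may assume that $1\in S$ and $a_1=0$.

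Let $Z$ be a component of $R_S$ of codimension at most $\rho$. Consider the tuples $(D_j,D'_j)_{j\in S}$ of effective divisors of degree $g-1$ such that
\begin{itemize}
\item the class $L$ of $D_1$ lies in $Z$;
\item $D_j\in|L+a_j|$ and $D_j'\in|K-L-a_j|$ for all $j\in S$;
\item the points $D_j+D_j'\in|K|$ are linearly dependent.
\end{itemize}
They form a projective algebraic set. Its image in $Z$ contains $Z\setminus R'$, because a relation at a point outside $R'$ has no zero term. So it has an irreducible component $\widetilde Z$ mapping onto $Z$, and $\dim\widetilde Z\geq g-\rho$.

\step{2}{Specialization}
Put $n=g-1-3e\rho$, so that $n\geq\rho$. By (BN1), $Z\cap(3\rho M+W_n)$ has a component $Y$ of dimension at least $n-\rho$. The codimension of $Y$ in $\Pic^{g-1}$ is at most $3e\rho+1+\rho\leq 4e\rho$. Hence a general $L\in Y$ does not lie in $R'$.

Let $F$ be a component of the fiber of $\widetilde Z$ over $L$. This fiber is the preimage of $|L|$ under the map $D_1\colon\widetilde Z\to C^{(g-1)}$. The target is smooth and $\dim|L|\geq 3\rho$, so
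\[
\dim F\geq(g-\rho)-(g-1-3\rho)=2\rho+1 .
\]

\step{3}{All the bundles $L+a_j$ are special}
Let $\gamma_j\colon F\to|K|$ be the map $D_j+D'_j$, and let $\mathcal{L}_j=\gamma_j^*\cO(-1)$. Since $L\notin R'$, any $|S|-1$ of the $\gamma_j$'s are linearly independent at every point of $F$. So the kernel of
\[
\bigoplus_{j\in S}\mathcal{L}_j\longrightarrow H^0(K)\otimes\cO_F
\]
is a line bundle which projects isomorphically onto each summand. Thus the $\mathcal{L}_j$'s are all isomorphic.

The map $(\gamma_j)_{j\in S}\colon F\to|K|^S$ is finite, so $\bigotimes_j\mathcal{L}_j^{-1}$ is ample. Therefore each $\mathcal{L}_j^{-1}$ is ample, and each $\gamma_j$ is finite. But $\gamma_j$ factors through $|L+a_j|\times|K-L-a_j|$, which has dimension $2h^0(L+a_j)-2$. We conclude that $h^0(L+a_j)>\rho$ for all $j\in S$.

\step{4}{Conclusion}
As $\dim Y\geq n-\rho$, we can write $L=3\rho M+E_1+E_2$, where $E_1$ is a general effective divisor of degree $n-\rho$ and $E_2$ is effective of degree $\rho$. By Step 3, the bundle $3\rho M+a_j+E_1$ has a non-zero section. Its degree is less than $g-1$, so its $h^1$ is positive as well.

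Since $E_1$ is general, it follows that $E_1$ imposes independent conditions on $K-3\rho M-a_j$. By Riemann--Roch,
\[
h^0(3\rho M+a_j)=h^0(3\rho M+a_j+E_1)>0 .
\]
So $a_j-a_1\in W_{3e\rho}-W_{3e\rho}\subset W_\delta-W_\delta$ for every $j\in S$. \qed

\section{Covering gonality of symmetric products}\label{sec:covgon}

By \eqref{eq:chain}, it suffices to bound $d=\covgon(\Theta)$ from below. The theta divisor is not invariant under any non-zero translation, so Proposition \ref{prop:moving} applies to it. Suppose that Theorem \ref{thm:translates}, with $m\leq d$ as in that proposition and $r=2m-2$, gives a bound at most $\delta$.

Then $U$ is covered by the finitely many closed analytic subsets on which $f_i-f_j\in W_\delta-W_\delta$, with $i\neq j$. So one of them is all of $U$. By Proposition \ref{prop:moving}(ii), we can fix $b\in B$ such that the corresponding difference $f_i-f_j$ is a non-constant function of $z$.

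Let $\Omega$ be an algebraic closure of $\CC(z)$. Let $P_1,\dots,P_d\in\Theta(\Omega)$ be the images of the points of the geometric generic fiber of $\mathcal{F}_b\to\PP^1$. We say that $(i,j)$, with $i\neq j$, is a \emph{close pair} if $P_i-P_j$ is the class of a divisor $D_{ij}$ on $C_\Omega$ whose positive part has degree at most $\delta$. The group $\Gal(\Omega/\CC(z))$ permutes the $P_i$'s and the close pairs. We have just shown the following.
\begin{equation}\label{eq:close}
\text{For some close pair $(i,j)$, the point $P_i-P_j$ is not defined over $\CC$.}
\end{equation}

\subsection*{Proof of Theorem \ref{thm:poly}}
Suppose that $\gon(C)>(3d)^{16}$. Since $m\leq d$ and $r+1\leq 2d$, we have $10^5m^{10}(r+1)^6\leq(3d)^{16}$. So Theorem \ref{thm:translates}(i) applies, and we may take $\delta=88d^6$.

As $2\delta<\gon(C)$, each close pair determines $D_{ij}$ uniquely. The union of the supports of these divisors is then a Galois invariant set of at most $2\delta d^2$ points of $C(\Omega)$. By \eqref{eq:close}, one of these points is not defined over $\CC$. Its field of definition over $\CC(z)$ has degree at most $2\delta d^2$ and contains the function field of $C$. Thus $C$ is dominated by a curve of gonality at most $2\delta d^2$. Hence $\gon(C)\leq 176\,d^8$, a contradiction. \qed

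\subsection*{Proof of Theorem \ref{thm:exact}}
Suppose that $d<e$. By Theorem \ref{thm:translates}(ii) we may take $\delta=(4e)^{e-1}$. Put $n=2\delta e^2$. Since $e!\leq e^{e-1}$, the assumption on the genus gives
\begin{equation}\label{eq:genus}
g>e\,(e!)^2\,n .
\end{equation}

\step{1}{A normal subgroup of the monodromy group}
Let $G\subset S_e$ be the monodromy group of $f$. It is primitive in each of the cases (a), (b) and (c). By the Riemann--Hurwitz formula, $f$ has at least $2g/e$ branch points. So by \eqref{eq:genus}, some non-trivial conjugacy class $\mathfrak{c}$ of $G$ is the local monodromy at $\beta>2\,e!\,n$ of them. Let $N$ be the normal subgroup generated by $\mathfrak{c}$.

The group $N$ acts irreducibly on the space $\QQ^e_0$ of rational vectors with sum zero. Indeed, in case (a) it is transitive, so it contains an $e$-cycle, and the $e$-th cyclotomic polynomial is irreducible. In case (b) it equals $S_e$, and in case (c) it contains the alternating group.

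\step{2}{A Galois module of small dimension}
As $G$ is primitive, the Castelnuovo--Severi inequality and \eqref{eq:genus} show that every rational function of degree at most $e\delta$ on $C_\Omega$ is a rational function of $f$. Hence the operator
\[
D\longmapsto eD-f^*f_*D
\]
kills every principal divisor whose positive part has degree at most $e\delta$.

For a close pair, put $\Delta_{ij}=eD_{ij}-f^*f_*D_{ij}$. This divisor does not depend on the choice of $D_{ij}$. It represents $e(P_i-P_j)$, and $f_*\Delta_{ij}=0$. Moreover $\Delta_{ji}=-\Delta_{ij}$, and the $\Delta_{ij}$'s sum to zero along every simple cycle in the graph of close pairs, since such a cycle has length at most $d<e$. So they span a Galois invariant $\QQ$-vector space $\mathcal{V}$ of divisors with
\[
\dim\mathcal{V}\leq d-1 .
\]

By \eqref{eq:close}, the support of some $\Delta_{ij}$ contains a point $p$ not defined over $\CC$. Then $t=f(p)\in\Omega$ is transcendental over $\CC$. The supports of all the $\Delta_{ij}$'s map to a Galois invariant set of at most $2\delta d^2$ points of $\PP^1(\Omega)$, so $[\CC(z,t):\CC(z)]\leq n$.

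The group $\Gal(\Omega/\CC(z,t))$ acts on the fiber $f^{-1}(t)$ through a subgroup $H\subset G$. Restricting divisors to this fiber maps $\mathcal{V}$ onto a non-zero $H$-invariant subspace of $\QQ^e_0$. If $N\subset H$, then Step 1 gives $e-1\leq d-1$, a contradiction. It remains to prove this inclusion.

\step{3}{$N\subset H$}
Suppose not. Let $H''=HN$, and let $H'$ be a maximal proper subgroup of $H''$ containing $H$. Let $\widetilde C\to\PP^1$ be the Galois closure of $f$, and put $X'=\widetilde C/H'$ and $X''=\widetilde C/H''$. If $Y$ is the smooth projective curve with function field $\CC(z,t)$, then $t\colon Y\to\PP^1$ factors as
\[
Y\longrightarrow X'\longrightarrow X''\longrightarrow\PP^1 .
\]
The middle map has degree $l$ with $2\leq l\leq e!$, and it has no non-trivial factorization.

As $N\not\subset H'$, there is some $\gamma\in\mathfrak{c}$ lying in $H''\setminus H'$. Over each of the $\beta$ branch points there is a point of $\widetilde C$ whose stabilizer is generated by $\gamma$. Its image in $X'$ is a ramification point of $X'\to X''$. Hence
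\[
g(X')\geq l\,g(X'')-(l-1)+\beta/2>l\,g(X'')+(l-1)(n-1).
\]
By the Castelnuovo--Severi inequality, every rational function of degree at most $n$ on $X'$ comes from $X''$.

Now push two general fibers of $z\colon Y\to\PP^1$ forward to $X'$. We get linearly equivalent divisors of degree at most $n$ with disjoint supports, so both are pulled back from $X''$. Thus a general fiber of $z$ contains two distinct points with the same image in $X''$, and hence with the same value of $t$. This is impossible, because $z$ and $t$ generate the function field of $Y$. \qed

\end{document}
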